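# Distributed estimation over sparse Besov balls: sharp rates and the cost of adaptation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For Besov balls with $p\ge2$, Cai and Wei determined the minimax risk of distributed Gaussian sequence estimation under a bit budget. They also showed that adaptation with $m$ machines costs an additive $m^3$ bits. They left $p<2$ open. We determine the minimax risk up to constant factors for every $p>0$, assuming $q\ge p$ on the single line $p=2/(\alpha+1)$. We also determine the cost of adaptation up to constant factors in the zone $p>2/(\alpha+1)$, apart from one boundary value. For $p<2$, adaptation has a multiplicative cost in addition to the additive one, and the additive cost has a phase transition beyond which it exceeds $m^3$ polynomially.

## 1. Setting and results

### 1.1 The model

Machine $i\in\{1,\dots,m\}$ observes $X_i=\theta+\xi_i$, where the $\xi_i$ are independent sequences of standard normal variables. We index resolution levels by their dimension $d\in\{1,2,4,\dots\}$, so that $\theta=(\theta_d)_d$ with $\theta_d\in\mathbb R^d$.

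A *shape* is a triple $(\alpha,p,q)$ with $\alpha>0$, $0<p,q\le\infty$ and $s=\alpha+\frac12-\frac1p>0$. Its ball of radius $M\ge1$ is
$$\Theta(M)=\{\theta:\ \|(d^{s}\|\theta_d\|_p)_d\|_q\le M\}.$$
For noise level $\sigma$, replace $M$ by $M/\sigma$ and multiply all risks by $\sigma^2$.

Protocols are as in [CW]. Each machine is either always silent, or is *active* and sends one word $Z_i$ of a uniquely decodable binary code. The word is computed from $X_i$ and private randomness. A centre then outputs $\hat\theta$. The *risk* on a set is $\sup_\theta E_\theta\|\hat\theta-\theta\|_2^2$, and the *cost* is $\sup_\theta E_\theta\sum_i|Z_i|$. Let $\mathcal R(B)$ be the infimum of the risk on $\Theta(M)$ over protocols of cost at most $B$.

For $p\le2$ put $\tau=1-p/2$ and $\beta=sp$. For $p>2$ put $\tau=0$ and $\beta=2\alpha$. Define
$$\gamma=\frac\tau\beta,\qquad \kappa=\frac{\tau}{1+\beta}=\frac{(2/p-1)_+}{2\alpha+1},$$
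$$N=M^{\frac2{2\alpha+1}},\qquad D_n=Nn^{\frac1{2\alpha+1}},\qquad R_n=D_n/n\quad(n>0).$$
The minimax rate without communication constraints is $R_m$ [DJ]. We have $\gamma<1$ exactly when $p>2/(\alpha+1)$. This includes the classical range $p\ge1$, $\alpha>1/p$.

### 1.2 Previous results

Improving on [ZL, SZ1, SZ2], Cai and Wei [CW] proved two results for $p\ge2$.

* $\mathcal R(B)\asymp R_m+M^2B^{-2\alpha}$ for $B\le N$, and $\mathcal R(B)\asymp R_m+M^{2/(\alpha+1)}B^{-\alpha/(\alpha+1)}$ for $B>N$. Thus attaining $R_m$ takes order $mD_m$ bits.
* Attaining $R_m$ adaptively over the balls with $p\ge2$ takes order $m^3+mD_m$ bits.

Their lower bounds also apply when $p<2$, but they pose that case as open. I know of no later solution.

The extensions [ZS, YGH] concern Sobolev balls in other sampling models. For density estimation with one sample per machine, [ACST1] obtain Besov rates up to logarithmic factors, with upper bounds for $p\ge1$ and $\alpha>1/p$. The elbow at $p=2/(\alpha+1)$ and the exponent $2s/(2s+1)$ below have analogues in their lower bounds, and under local privacy [BDKS]. Finite-dimensional sparse means are studied in [BGMNW, ACST2, AKN].

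### 1.3 New results

Logarithms are natural. Constants never depend on $M$, $m$ or $B$.

**Theorem 1 (minimax risk).** Let $M,m,B\ge1$. If $\gamma=1$, assume $q\ge p$ and put $\nu=(1-p/q)/\tau$. Then
$$\mathcal R(B)\asymp R_m+\varepsilon(B).$$
Here $\varepsilon(B)=M^2B^{-2\alpha}$ for $B\le N$. For $B>N$, with $L=\log(eB/N)$,
$$\varepsilon(B)=\begin{cases}
M^{\frac2{\alpha+1}}B^{-\frac\alpha{\alpha+1}},&p>\frac2{\alpha+1},\\[3pt]
M^{\frac2{\alpha+1}}\,(L^{2+\nu}/B)^{\frac\alpha{\alpha+1}},&p=\frac2{\alpha+1},\\[3pt]
\min\Big\{M^pB^{-sp}L^{2sp-1+p/2},\ \ M^{\frac2{2s+1}}(L/B)^{\frac{2s}{2s+1}}\Big\},&p<\frac2{\alpha+1}.
\end{cases}$$

For example, for $B>N$ we get $\varepsilon(B)=ML/\sqrt B$ for the shape $(1,1,1)$, and $ML^2/\sqrt B$ for $(1,1,\infty)$.

Now let $\mathcal S$ be a set of shapes on which $\gamma$ attains a maximum $\Gamma$. A protocol is *adaptive over $\mathcal S$* if, for each shape in $\mathcal S$ and every $M\ge1$, its risk on $\Theta(M)$ is at most $KR_m$. The constant $K$ may depend on the shape. Put
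$$\mathsf A_\Gamma(m)=\begin{cases}m^3,&\Gamma\le\frac12,\\ m^{2+2\Gamma}(\log em)^{1-2\Gamma},&\Gamma>\frac12,\end{cases}\qquad \Lambda=\log(e+D_m m^{\kappa-2}),$$
$$\mathsf Q=\mathsf A_\Gamma(m)+mD_m\,(1+m/\Lambda)^{\kappa}.$$

**Theorem 2 (cost of adaptation).**

(a) Every protocol adaptive over $\mathcal S$ has cost $\gtrsim\mathsf Q$ on every ball whose shape is in $\mathcal S$. The implied constant may depend on the shapes and the constants $K$.

(b) Let $\Gamma<1$ and $\Gamma\ne\frac12$. There is a single protocol, depending only on $m$ and $\Gamma$, with risk $\lesssim R_m$ and cost $\lesssim\mathsf Q$ on every ball with $\gamma\le\Gamma$.

The case $\Gamma=0$ is the theorem of [CW]. For $p<2$ there are three new phenomena.

* Adaptation has a multiplicative cost, even when only the radius is unknown. For $(\alpha,p)=(2,1)$, the cost rises from $M^{2/5}m^{6/5}$ to $m^3+M^{2/5}m^{6/5}(1+m/\Lambda)^{1/5}$.
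* The exponent of the additive cost changes at $\Gamma=\frac12$, that is, at $p=6/(2\alpha+3)$.
* Since $\gamma$ is unbounded, adaptation over all shapes costs more than any power of $m$.

Some cases remain open. For $\gamma=1$ and $q<p$, our bounds in Theorem 1 have $L$ (lower) and $L^2$ (upper) in place of $L^{2+\nu}$. For $\Gamma=\frac12$ or $\Gamma\ge1$, we do not claim that Theorem 2(a) is sharp.

### 1.4 Notation

Write $\phi$ and $\bar\Phi$ for the standard normal density and upper tail. Put
$$H_v(\vartheta)=\sum_j\min(\vartheta_j^2,v),\qquad \Xi(\vartheta)=\sum_j\log_+|\vartheta_j|.$$
Note that $H_{\lambda v}\le\lambda H_v$ for $\lambda\ge1$. A ball with $p>2$ lies in the corresponding ball with $p=2$, so we assume $p\le2$ in all upper bounds.

For $p\le2$, membership in $\Theta(M)$ means that $\|\theta_d\|_p^p=w_d^p\rho_d$ with $\|w\|_q\le1$, where for every $n>0$
$$\rho_d=N(N/d)^\beta=R_n\,n^\tau(d/D_n)^{-\beta}.\tag{1}$$
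Since $\min(t^2,v)\le |t|^pv^\tau$,
$$H_v(\theta_d)\le w_d^p\,R_n\,(d/D_n)^{-\beta}(nv)^\tau.\tag{2}$$
Both $\min(t^2,1)$ and $\log_+|t|$ are $\lesssim\log(1+|t|^p)$. Jensen's inequality therefore gives
$$\sum_d\big(H_1(\theta_d)+\Xi(\theta_d)\big)\lesssim\sum_d d\log(1+\rho_d/d)\lesssim N.\tag{3}$$

## 2. Information inequalities

By the Kraft–McMillan inequality, the entropy of $Z_i$ is at most $E|Z_i|$. The number $m'$ of active machines is at most the cost.

Data processing inequalities for Gaussian shifts, such as that of [BGMNW], truncate the Gaussian tail. In our problem the tail carries useful information. The next lemma charges that information to the communication used at a second parameter value.

**Lemma 1.** Pass $X\sim N(u,1)$ through a fixed channel with discrete output $Z$. Let $P_u$ be the law of $Z$, and let $I_u=I(X;Z)$. For $0<a\le\frac14$ and $b=1/(4a)$,
$$\mathrm{KL}(P_a\|P_0)\le Ca^2\big(I_0+e^{-b^2}\min(1,I_b)\big),$$
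where $C$ is an absolute constant.

*Proof.* Split $\ell(x)=e^{ax-a^2/2}$ into $\ell_1=\min(\ell,e)$ and $\ell_2=\ell-\ell_1$. Then $\ell_2$ vanishes for $x\le1/a$, and
$$\eta:=E_0\ell_2\le\bar\Phi(1/a-a)\le\tfrac12.$$
Let $P'$ and $P''$ be the output laws for the input densities $\ell_1\phi/(1-\eta)$ and $\ell_2\phi/\eta$. By convexity,
$$\mathrm{KL}(P_a\|P_0)\le\chi^2(P'\|P_0)+\mathsf T,\qquad \mathsf T=\eta\,\mathrm{KL}(P''\|P_0).$$

The function $\ell_1$ is $ea$-Lipschitz. Gaussian concentration and the variational formula for relative entropy give
$$(E_0[\ell_1\mid Z=z]-E_0\ell_1)^2\le2e^2a^2\,\mathrm{KL}(P_{X\mid z}\|\phi).$$
Averaging over $z$ yields $\chi^2(P'\|P_0)\le8e^2a^2I_0$.

We bound $\mathsf T$ in two ways. First, by data processing,
$$\mathsf T\le E_0\ell_2\log(\ell_2/\eta)\le E_0\ell_2^2+\sqrt\eta\lesssim e^{-4b^2}\lesssim a^2e^{-b^2}.$$
Second, let $G(x)=\mathrm{KL}(P_{Z\mid x}\|P_0)$. By convexity, $\mathsf T\le E_0[\ell_2G]$. Since $\ell_2(x)\phi(x)\le e^{1-7b^2/2}\phi(x-b)$,
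$$\mathsf T\le e^{1-7b^2/2}E_bG=e^{1-7b^2/2}\big(I_b+\mathrm{KL}(P_b\|P_0)\big).\tag{4}$$

Put $Y=P_0(Z)/P_b(Z)$ and $S=E_b[X-b\mid Z]$. Then $\mathrm{KL}(P_b\|P_0)=E_b[Y-1-\log Y]$. As above, $E_bS^2\le2I_b$. Jensen's inequality gives $-\log Y\le bS+b^2/2$.

If $-\log Y>b^2$, then $S>b/2$, and hence $Y-1-\log Y\le4S^2$. Otherwise $Y-1-\log Y\lesssim b^2(\sqrt Y-1)^2$. With $h^2(P,Q)=\sum(\sqrt P-\sqrt Q)^2$, we obtain
$$\mathrm{KL}(P_b\|P_0)\lesssim I_b+b^2h^2(P_0,P_b).$$

Let $P^*$ be the output law for the input density $\min(\phi,\phi(\cdot-b))/\varrho$, where $\varrho=2\bar\Phi(b/2)\gtrsim e^{-b^2/2}$. For $u\in\{0,b\}$, convexity gives
$$h^2(P^*,P_u)\le\mathrm{KL}(P^*\|P_u)\le I_u/\varrho.$$
The triangle inequality and (4) now give $\mathsf T\lesssim b^2e^{-3b^2}(I_0+I_b)\lesssim a^2e^{-b^2}(I_0+I_b)$. ∎

**The spike prior.** Let $k$ and $r\ge4$ be powers of two, let $d=kr$, and let $a,b$ be as in Lemma 1. Divide level $d$ into $k$ blocks of size $r$. Independently, each block is zero with probability $\frac12$. Otherwise it has one spike $\pm a$, with uniform position and sign.

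We may also add *decoys*. For a power of two $g\le k$, arrange the blocks in groups of $g$. Independently in each group, with probability $\frac12$, add $b$ to one uniformly chosen coordinate.

The other levels may have any law independent of this one. For a coordinate $j$ put $J_j(\theta)=\sum_iI_\theta(X_{ij};Z_i)$. Let $\mathcal J_d$ be the prior mean of $\sum_jJ_j(\theta)$, summed over level $d$. The coordinates of $X_i$ are independent given $\theta$, so
$$\textstyle\sum_d\mathcal J_d\le E\sum_i|Z_i|.\tag{5}$$

**Lemma 2.** If the Bayes risk on level $d$ is at most $ka^2/64$, then
$$d\log r/a^2\lesssim\mathcal J_d+m'd\,e^{-b^2}.$$
If decoys are used and $gr\le e^{b^2}$, the last term can be omitted.

*Proof.* Fix a block. Let $\Omega$ be the event that it has no spike and its group has no decoy. For $\theta\in\Omega$ define two averages over the coordinates $j$ of the block.

* $\mathsf K(\theta)$ is the average divergence of the joint message law under $\theta+a\mathbf e_j$ from that under $\theta$.
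* $\mathsf E(\theta)$ is the average risk on the block under $\theta+a\mathbf e_j$.

Fano's inequality gives $\mathsf K\ge(\frac12-2\mathsf E/a^2)\log r$. Also, $E[\mathsf E\mid\Omega]$ is at most eight times the Bayes risk on the block. Therefore
$$\sum_{\text{blocks}}E[\mathsf K\mid\Omega]\ge\tfrac14k\log r.$$

Divergences add over machines. Apply Lemma 1 to each channel $X_{ij}\mapsto Z_i$, regarding the other coordinates as channel noise. This gives
$$\mathsf K(\theta)\lesssim\frac{a^2}r\sum_j\Big(J_j(\theta)+e^{-b^2}\min\{m',J_j(\theta+b\mathbf e_j)\}\Big).$$
Since $P(\Omega)\ge\frac14$, we have $E[J_j\mid\Omega]\le4EJ_j$. This proves the first claim.

With decoys, the law of $\theta+b\mathbf e_j$ given $\Omega$ is the prior conditioned on having no spike in the block and a decoy at $j$. That event has probability $1/(4gr)$. So $E[J_j(\theta+b\mathbf e_j)\mid\Omega]\le4gr\,EJ_j$, which proves the second claim. ∎

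The next lemma uses the Fisher information method of [BHO], with truncated message lengths. Let $f_a(t)=a^{-1}\cos^2(\pi t/2a)$ on $[-a,a]$. This density has Fisher information $\pi^2/a^2$.

**Lemma 3.** Let level $d$ have i.i.d. coordinates with law $\mu\ge\frac12f_a$, and let the other levels vanish. Realize $\mu$ by calling each coordinate *plain* with probability $\frac12$ and drawing the plain coordinates from $f_a$. If the expected total squared error on plain coordinates is at most $da^2/24$, then
$$\textstyle\sum_iE\min(|Z_i|,d)\gtrsim d/a^2.$$

*Proof.* Let $\mathcal I$ be the prior mean of the trace of the Fisher information of all messages about $\theta_d$. Apply the van Trees inequality [GL] to each plain coordinate, conditionally on the others, and then apply Jensen's inequality. The error is at least
$$\frac d2\,\Big(\frac{2\mathcal I}d+\frac{\pi^2}{a^2}\Big)^{-1}.$$
Hence $\mathcal I\ge d/a^2$.

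For one active machine and fixed $\theta$, the trace is $\sum_zP_\theta(z)\|E[\xi\mid z]\|^2$, where $\xi$ is the noise on level $d$. Jensen's inequality applied to $e^{\langle v,\xi\rangle}$ gives $\|E[\xi\mid z]\|^2\le2\log(1/P_\theta(z))$. By Kraft's inequality, words of length at most $d$ therefore contribute $\lesssim1+E[|Z|;|Z|\le d]$. Longer words contribute at most
$$E[\|\xi\|^2;|Z|>d]\le2d\,P(|Z|>d)+E(\|\xi\|^2-2d)_+\le2d\,P(|Z|>d)+1.$$
Since $|Z|\ge1$, the trace is $\lesssim E\min(|Z|,d)$. ∎

## 3. Two subroutines

A message will be a list of labelled records followed by an end marker. An integer $y$ is sent with $O(\log(2+|y|))$ bits. Put $\psi(k)=k\log(ed/k)$, with $\psi(0)=0$. A nonempty set of $k$ coordinates of level $d$ takes $O(\psi(k))$ bits, and
$$\psi(k)\le\ell k+de^{-\ell}\qquad\text{for all }\ell\ge0.\tag{6}$$

**The mean routine.** Each of $n$ *speakers* sends $Y_{ij}=\lfloor X_{ij}+U_{ij}\rfloor$ for all $j$ in level $d$, where the $U_{ij}$ are independent and uniform on $[0,1]$. This takes $O(d+\Xi(\theta_d))$ expected bits per speaker. The centre forms the average $\bar Y$. Following [BM], it outputs a minimizer $\hat\theta_d$ of
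$$\|\bar Y-\vartheta\|^2+100\,\psi(\|\vartheta\|_0)/n.$$

**Lemma 4.** For every $\ell\ge0$,
$$E\big[\|\hat\theta_d-\theta_d\|^2+\psi(\|\hat\theta_d\|_0)/n\big]\lesssim H_{\ell/n}(\theta_d)+de^{-\ell}/n+1/(nd).$$

*Proof.* The rounding is unbiased. So $\zeta=\bar Y-\theta_d$ has independent centred sub-Gaussian coordinates with variance proxy $2/n$, and $Ee^{n\zeta_j^2/8}\le\sqrt2$. Let $\Delta=\max_S\big(n\|\zeta_S\|^2/8-3\psi(|S|)\big)$. For $k\ge1$ we have $\psi(k)\ge\max(k,\log ed)$. Hence
$$E\Delta\le\sum_{k=1}^d2^{k/2}e^{-2\psi(k)}\le1/d.$$

Let $\vartheta$ keep the $k$ coordinates of $\theta_d$ whose square exceeds $\ell/n$. Put $\hat k=\|\hat\theta_d\|_0$, and let $S$ be the union of the two supports. Then
$$2\langle\zeta,\hat\theta_d-\vartheta\rangle\le4\|\zeta_S\|^2+\tfrac12\|\hat\theta_d-\theta_d\|^2+\tfrac12\|\vartheta-\theta_d\|^2.$$
Also $\psi(|S|)\le\psi(k)+\psi(\hat k)$. Comparing the criterion at $\hat\theta_d$ and at $\vartheta$ gives
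$$\tfrac12\|\hat\theta_d-\theta_d\|^2+\frac{4\psi(\hat k)}n\le\tfrac32\|\vartheta-\theta_d\|^2+\frac{196\,\psi(k)+32\Delta}n.$$
Now use (6). ∎

**The fallback.** A single machine can compute the $n=1$ estimator itself at every level. The estimate is integer valued. The machine sends only its nonzero levels, each at cost $O(\psi(\hat k)+\Xi(\theta_d)+\|\hat\theta_d-\theta_d\|^2)$. By (2), (3) and Lemma 4 with $\ell=2\log_+(d/N)$, the total cost on $\Theta(M)$ is $O(N)$.

In the second routine, machines report only unusually large observations. This idea was used for support recovery in [AKN].

**Lemma 5 (the quantile routine).** Fix $A\ge1$. Let $n,l\ge1$ and $L=\log(e+n)$, and suppose the level can be labelled with $O(l)$ bits. Then $n$ machines can estimate $\theta_d$ with
$$\text{risk}\lesssim H_{l^2/L}(\theta_d)+d\,n^{-A}e^{-Al},$$
$$\text{cost}\lesssim dL^2e^{-Al}+nL^2H_{l^2/L}(\theta_d)+n\,\Xi(\theta_d).$$

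*Proof.* For $n$ above an absolute constant, put $K=\lceil L\rceil$ and define $z$ by $n\bar\Phi(z)=K$. For smaller $n$, use one machine and take $K=z=1$. In both cases $z\ge1$ and $z^2\asymp L$.

*An order statistic.* At a fixed coordinate, let $z+\zeta$ be the $K$th largest noise value. Since $\bar\Phi(z+u)\le e^{-zu}\bar\Phi(z)$, a union bound over sets of $K$ machines gives
$$P(\zeta\ge u)\le e^{K(1-zu)}\qquad(u\ge0).\tag{7}$$
We claim that $E\zeta^2\lesssim z^{-2}$. This is clear for bounded $n$. Otherwise it follows from (7) and the bound $P(\zeta<-u)\le4e^{-zu/4}$, which we check in three ranges.

* For $u\le z$, the number of noise values above $z-u$ is binomial with mean at least $Ke^{zu/2}$. Chebyshev's inequality gives $P(\zeta<-u)\le4e^{-zu/2}$.
* For $z\le u\le2z$, use the bound at $u=z$.
* For $u\ge2z$, at least half of the noise values must lie below $-u/2$. By Markov's inequality, this has probability at most $2\bar\Phi(u/2)\le e^{-zu/4}$.

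*The protocol.* Put $a=8Al/z$. Each machine reports the set $S=\{j:|X_{ij}|\ge z+a\}$, together with the signs and the values $\lfloor z|X_{ij}|\rfloor$. It sends no record if $S$ is empty.

Let $V$ be the $K$th largest observation at a coordinate, minus $z$. The centre knows whether $V\ge a$. If so, it knows $V$ rounded down with error at most $1/z$, and it uses this value to estimate the positive part of the coordinate. Otherwise it uses $0$. It treats the negative part symmetrically.

*Risk.* Let $t$ be the true coordinate, so that $V=t+\zeta$. If $t>a/2$, the error in the positive part is at most $|\zeta|+a+1/z$, whose mean square is $\lesssim a^2$. If $t\le a/2$, the error is at most $t_++2\zeta1\{\zeta\ge a/2\}$. By (7),
$$E[\zeta^2;\zeta\ge a/2]\lesssim a^2e^{K(1-4Al)}\lesssim n^{-A}e^{-Al}.$$
Since $a^2\asymp l^2/L$, the risk bound follows.

*Cost.* Take $\ell=L+Al$ in (6), and use $\log_+|\xi|\le\ell+e^{-\ell}|\xi|$. One machine sends $\lesssim\ell E|S|+de^{-\ell}+\Xi(\theta_d)$ bits on average. Separating the coordinates with $|t|\le a/2$ from the others gives
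$$nE|S|\lesssim dKe^{-4Al}+nH_{a^2}(\theta_d)/a^2.$$
These two bounds give the stated cost. ∎

## 4. Proof of Theorem 1

For $n>0$ write $D=D_n$ and $R=R_n$. Put
$$T=2+\min\Big\{D,\frac n{\log(e+n)}\Big\},\qquad \mathsf B(n)=D(1+n)F,$$
where $F=1$ if $\gamma<1$, $F=(\log T)^{2+\nu}$ if $\gamma=1$, and $F=T^{\gamma-1}\log T$ if $\gamma>1$.

**Proposition 6.** Suppose $D\ge1$.

(a) If $n\le m$, some protocol has risk $\lesssim R$ and cost $\lesssim\mathsf B(n)$.

(b) There is $c>0$ such that, for every $m$, risk at most $cR$ forces cost at least $c\,\mathsf B(n)$.

### 4.1 Upper bound

If $n<1$, multiply the data by $\sqrt n$ and add $N(0,1-n)$ noise. This reduces the problem to $n=1$ and radius $\sqrt nM\ge1$, with the same $D$. So assume $n\ge1$.

We use at most $\lceil n\rceil$ machines. By (3), the end markers and all the $\Xi$ terms cost $O(nN)=O(nD)$.

*Low levels.* For $d\le D$, use the mean routine with $\lceil n\rceil$ speakers. By Lemma 4 with $\ell=0$, these levels have total risk $O(R)$ and cost $O(nD)$. If $p=2$, estimating all other levels by zero finishes the proof.

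Now let $p<2$ and write $d=Dt^\gamma$. Then (2) becomes
$$H_v(\theta_d)\le w_d^pR\,(nv/t)^\tau.\tag{8}$$

*Middle levels: $1<t\le T$.* Put $\ell=1+(2+\gamma)\log t$ and
$$\lambda_t=\begin{cases}t^{-(1-\gamma)/2},&\gamma<1,\\(1+\log T)^{-\nu},&\gamma=1,\\(t/T)^{(\gamma-1)/2},&\gamma>1.\end{cases}$$
Use the mean routine with $n_d=\lceil n\min\{1,\ell/(\lambda_tt)\}\rceil$ speakers. We have $n_d\ge n/t$ and $t\le3D$. So Lemma 4 and (8) bound the risk at this level by a constant times
$$R\big(w_d^p\lambda_t^\tau+(\ell/t)^\tau+1/t+1/d\big).$$
The sum over levels is $O(R)$. For $\gamma=1$, this uses Hölder's inequality on the $O(\log T)$ middle levels. Since $T\lesssim n$, the cost is
$$\lesssim Dn\sum t^{\gamma-1}\ell/\lambda_t\lesssim DnF.$$

*High levels: $t>T$.* Put $L=\log(e+n)$. If $D\le n/L$, then $t>D$ and we estimate by zero. The error at one level is at most $\rho_d^{2/p}=R(D/t)^{2/p-1}$, and these errors sum to $O(R)$.

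Otherwise $T\asymp n/L$. Use Lemma 5 with $\lceil n\rceil$ machines, $A=\gamma+1$ and $l=1+\log(t/T)$. Label these levels in order, starting from the first. By (8), the risk at one level is
$$\lesssim R(l^2T/t)^\tau+RT/t,$$
which sums to $O(R)$. The total cost is
$$\lesssim DT^\gamma L^2+nL^2R\asymp Dn\,T^{\gamma-1}\log T\lesssim DnF.$$

### 4.2 Lower bound

*Dense prior.* Take the level $d\in(D/2,D]$ and give it the prior $f_a^{\otimes d}$ with $a^2=1/n$. This prior is supported in $\Theta(M)$, and $da^2\asymp R$. For small $c$, Lemma 3 gives cost $\gtrsim Dn$. The maximum entropy bound also gives
$$I(\theta;Z_1,\dots,Z_m)\ge\frac d2\log\frac{c'da^2}{cR}\ge d,$$
with $c'$ absolute, so the cost is $\gtrsim D$. This settles the case $\gamma<1$ and the case of bounded $T$.

Now let $\gamma\ge1$ and let $T$ be large. Then $T\le3D$ and $T\log T\lesssim n$.

*Choosing the decoys.* Suppose $a^2\log r\le c_1$, a small absolute constant. Let $g$ be the power of two in $[a^{-4},2a^{-4})$. Then $gr^2\le e^{b^2}$ and $b^p/g\le a^p$.

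Use decoys exactly when $g\le k$. If they are not used, then $d<gr$, so $de^{-b^2}\le1/r$. In both cases $\|\theta_d\|_p^p\le4ka^p$ surely. By Lemma 2, Bayes risk at most $ka^2/64$ on the level implies
$$d\log r/a^2\lesssim\mathcal J_d+m'/r.\tag{9}$$

*The case $\gamma>1$.* Use one level, with powers of two $k\asymp D/T$ and $r\asymp T^{1+\gamma}$, and with $a^2=c_2T/n$. By (1), $ka^p\asymp c_2^{p/2}\rho_d$. For small $c_2$, the prior is therefore supported in $\Theta(M)$, and $a^2\log r\le c_1$.

Since $ka^2\asymp R$, inequality (9) applies when $c$ is small. With (5), it gives cost $\gtrsim Dn\,T^{\gamma-1}\log T$. This argument also works for $\gamma=1$ and any $q$.

*The case $\gamma=1$, $q\ge p$.* Use independent spike priors on the $J\asymp\log T$ levels with $t=d/D\in[T^{1/4},T^{1/2}]$. Take
$$a^2=c_2J^{-\nu}t/n,\qquad k\asymp DJ^{\nu-1}/t,\qquad r=d/k\asymp t^2J^{1-\nu}.$$
For large $T$ we have $k\ge1$, $\log r\asymp J$, $a^2\log r\le c_1$ and $\sum1/r\le1$. By (1), $ka^p\asymp c_2^{p/2}\rho_dJ^{-p/q}$. So for small $c_2$ the prior is supported in $\Theta(M)$.

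Also $ka^2\asymp R/J$. For small $c$, at least half of these levels have Bayes risk at most $ka^2/64$. On each of them, the left side of (9) is $\asymp DnJ^{1+\nu}$. Summing and using (5) gives cost $\gtrsim DnJ^{2+\nu}$. This proves Proposition 6.

### 4.3 Inverting the cost

The function $\mathsf B$ is continuous, and $\mathsf B(n)n^{-1/(2\alpha+1)}$ is nondecreasing. Let $\mathsf B(n_B)=B$. Then $D_{n_B}\gtrsim1$.

Apply part (b) with $n=Cn_B$ for a large constant $C$. Apply part (a) with $n=\min(m,n_B/C)$. If $D_n<1$ there, use instead the zero estimator, whose risk is $\lesssim M^2\le R_n$. Together with the centralized lower bound, this gives
$$\mathcal R(B)\asymp R_m+R_{n_B}.$$

It remains to compute $R=R_{n_B}$. If $B\le N$, then $B\asymp D$ and $R=M^2D^{-2\alpha}$. If $B>N$, then $n_B\gtrsim1$ and $\log T\asymp\log(e+n_B)\asymp L=\log(eB/N)$. For $\gamma\le1$ this gives
$$B\asymp M^{2/\alpha}R^{-1-1/\alpha}F.$$
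For $\gamma>1$, the identity $1+\gamma=\alpha/s$ gives
$$B\asymp M^{1/s}\min\{R^{-1/\beta}L^{2-\gamma},\ R^{-1-1/(2s)}L\}.$$
Solving for $R$ gives $R\asymp\varepsilon(B)$ in every case. ∎

## 5. Proof of Theorem 2(a)

From now on $D=D_m$ and $R=R_m$.

An adaptive protocol has an active machine, so its cost is at least $1$. Proposition 6(b), with $n$ a small multiple of $m$, gives cost $\gtrsim mD$. (If $D_n<1$ for this $n$, then $mD\lesssim1$.) We may therefore assume that $m$ is large.

As in [SZ2, CW], we look for hard priors that a single machine cannot distinguish from parameters in $\Theta(M)$.

### 5.1 Dense alternatives

Let $a=C_1/\sqrt m$ and let $d^{2\alpha+1}\ge m$. Give level $d$ i.i.d. coordinates with law $\mu_1$, and set the other levels to zero. Suppose that either $\mu_1=f_a$, or $p<2$, $\mu_1\ge\frac12f_a$ and $\int|t|^pd\mu_1\lesssim a^p$.

By Markov's inequality, $\theta\in\Theta(M')$ with probability at least $0.995$, where $M'=C'ad^{\alpha+1/2}\ge1$. The risk on that ball is at most $K(C'C_1)^{2/(2\alpha+1)}d/m$. Fix $C_1$ so large that this is at most $da^2/50$.

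Clip the estimator to $[-a,a]$. Its error on the plain coordinates is then at most $da^2/50+0.005\cdot4da^2\le da^2/24$, so Lemma 3 applies.

Let $\mu_0$ be any other coordinate law. The variable $\min(|Z_i|,d)$ is bounded by $d$ and depends on one machine only. So, for a constant $c_0>0$,
$$\frac{\text{cost on }\Theta(M)}{md}\ \ge\ c_0-P_{\mu_0}(\theta\notin\Theta(M))-\mathrm{TV}\big((\mu_1*\phi)^{\otimes d},(\mu_0*\phi)^{\otimes d}\big).\tag{10}$$

For $\mu_1=f_a$ and $\mu_0=\delta_0$, the $\chi^2$ divergence per coordinate is at most $a^4$. Taking $d$ to be a small multiple of $m^2$ recovers the bound $m^3$ of [CW].

For $p<2$, a sparse $\mu_0$ can imitate the dense signal at much higher levels. We construct it by matching low frequencies, as in [CJ].

**Lemma 7.** Let $p<2$ and $\omega\ge1$, and let $a\omega$ be at most a small absolute constant. There are probability measures $\mu_0$ and $\mu_1\ge\frac12f_a$ such that
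$$\int|t|^pd\mu_1\lesssim a^p,\qquad\int|t|^pd\mu_0\lesssim a^2\omega^{2-p},\qquad\chi^2(\mu_1*\phi\,\|\,\mu_0*\phi)\lesssim a^4e^{-\omega^2/4}.$$

*Proof.* Fix a real even Schwartz function $k$ whose Fourier transform takes values in $[0,1]$ and equals $1$ on $[-1,1]$. Put
$$k_\omega(t)=\omega k(\omega t),\qquad\sigma=f_a-\delta_0,\qquad\tilde\sigma=e^{t^2/2}\sigma,\qquad h=e^{-t^2/2}(\tilde\sigma*k_\omega).$$
The measure $\sigma$ is supported in $[-a,a]$ and annihilates affine functions. Taylor's formula therefore gives
$$|h(t)|\lesssim a^2\omega^3(1+\omega|t|)^{-4},\qquad|\hat{\tilde\sigma}(u)|\lesssim a^2(1+u^2).$$
In particular, $\|h\|_1\le1$ and $\int|t|^p|h|\lesssim a^2\omega^{2-p}\le a^p$.

Take $\mu_0=\frac12h_+$ and $\mu_1=\frac12(f_a+h_-)$, each completed to a probability measure by an atom at $0$. The moment bounds follow, and $\mu_0*\phi\ge\phi/2$.

Let $W(x)=\int e^{xt-t^2/2}(\sigma-h)(dt)$. The measures $2(\mu_1-\mu_0)$ and $\sigma-h$ differ by a multiple of $\delta_0$. Hence
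$$2(\mu_1-\mu_0)*\phi=(W-E_\phi W)\,\phi,$$
and the divergence is at most $E_\phi W^2$. With $\Delta=\tilde\sigma-\tilde\sigma*k_\omega$,
$$E_\phi W^2=\iint e^{-(t-t')^2/2}\Delta(dt)\Delta(dt')=\int|\hat\Delta|^2\phi\lesssim a^4\int_{|u|>\omega}(1+u^2)^2\phi(u)\,du.$$
The last expression is $\lesssim a^4e^{-\omega^2/4}$. ∎

To obtain the multiplicative term, we may assume that $p<2$ and that $m/\Lambda$ exceeds a large constant. Take $\omega^2=C_2\Lambda$. Let $d$ be the largest level not exceeding $c_3D(m/\Lambda)^\kappa$, where $c_3\le1$.

Since $d/m^2\le e^\Lambda$, a large $C_2$ makes the total variation term in (10) at most $c_0/3$. By (1),
$$E_{\mu_0}\|\theta_d\|_p^p\lesssim d\Lambda^\tau/m\le c_3^{1+\beta}\rho_d.$$
So a small $c_3$ makes the probability in (10) at most $c_0/3$. Finally, a large $m/\Lambda$ ensures that $a\omega$ is small and that $d\ge D\ge m^{1/(2\alpha+1)}$. Thus the cost is $\gtrsim md\asymp mD(m/\Lambda)^\kappa$.

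### 5.2 Sparse alternatives

Let $\Gamma>\frac12$, and use a shape in $\mathcal S$ with $\gamma=\Gamma$. We show that the expected communication $B_0$ at $\theta=0$ is $\gtrsim\mathsf A_\Gamma(m)$.

Put $L=\log m$, $a^2=1/(16L)$ and $\eta=1/(128K)$. Use the spike prior without decoys. Let $r$ be the largest power of two not exceeding $\eta^{1+1/\beta}(ma^2)^{1+\gamma}$, and take $k\in(rL/2,rL]$.

Choose $M'$ so that its centralized rate is $\eta ka^2$. For large $m$ we have $M'\ge1$. By (1), for this radius,
$$\rho_d/(ka^p)=\eta^{1+\beta}\big((ma^2)^{1+\gamma}/r\big)^\beta\ge1.$$
The prior is therefore supported in $\Theta(M')$, and the Bayes risk is at most $ka^2/128$.

Let $\mathcal L$ be the likelihood ratio of one machine's data under the prior against $\theta=0$. For $\lambda=\lceil L\rceil$,
$$E_0\mathcal L^\lambda=(Ee^V)^k,\qquad V=\sum_{i<j}\langle\vartheta^i,\vartheta^j\rangle,$$
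where $\vartheta^1,\dots,\vartheta^\lambda$ are independent copies of one block.

We have $EV=0$. Also, $|V|$ is at most $a^2$ times the number of pairs with the same spike position. That number is at least one with probability at most $\lambda^2/r$, and at least two with probability at most $\lambda^4/r^2$. From $e^V\le1+V+V^2e^{|V|}$ we get, for large $m$,
$$Ee^V\le1+\frac{3a^4\lambda^2}r+\frac{a^4\lambda^8e^{a^2\lambda^2}}{r^2}\le1+\frac{4a^4\lambda^2}r.$$
Hence $E_0\mathcal L^\lambda\le e^\lambda$. Under the prior, it follows that
$$P(\mathcal L>e^3)\le e^{\lambda-3(\lambda-1)}\le e^3m^{-2}.$$

Modify the protocol as follows. Each machine sends a flag saying whether $\mathcal L>e^3$, and sends its original message only if $\mathcal L\le e^3$. The centre outputs zero if any flag is raised.

The new Bayes risk is at most $ka^2(1/128+e^3/m)\le ka^2/64$. The new communication, averaged over the prior, is at most $m+e^3B_0$. Since $e^{b^2}=m$, Lemma 2 gives
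$$dL^2\lesssim m+B_0+d.$$
Finally, $dL^2\asymp r^2L^3\asymp m^{2+2\Gamma}L^{1-2\Gamma}$. For large $m$ this dominates $m+d$, so $B_0\gtrsim\mathsf A_\Gamma(m)$. ∎

## 6. Proof of Theorem 2(b)

### 6.1 The protocol

Increasing $\Gamma$ if necessary, assume $\Gamma\ge\frac14$. For bounded $m$ the fallback suffices, so let $m$ be large in terms of $\Gamma$.

By sample cloning [Ne], each machine forms two independent observations $(X_i\pm\xi_i')/\sqrt2$ from fresh Gaussian noise $\xi_i'$. After rescaling $\theta$, we may assume that it holds independent $X_i,X_i'\sim N(\theta,I)$. The tests below use $X_i'$, and the subroutines use $X_i$. The set of speakers is then independent of the transmitted data.

Put $L=\log m$, $T=m/L$ and $\mathsf A=\mathsf A_\Gamma(m)$. At level $d$ put $u=\sqrt d/m$.

If $\Gamma>\frac12$, let $\delta=(1-\Gamma)/16$ and $m_1=\lceil m^{8\delta}\rceil$, and fix $G'\in(1/\Gamma,2)$. The *window* consists of the levels with $m^{\Gamma-\delta}\le u\le m^{\Gamma+\delta}$. There we define
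$$y=u\sqrt L/T^\Gamma,\qquad l=1+|\log y|.$$
The window has $O(L)$ levels, and they satisfy
$$d\le m^4,\qquad l\le2\delta L,\qquad dL^2\asymp y^2\mathsf A.\tag{11}$$
If $\Gamma<\frac12$, the window is empty.

Put $G=(1-3\epsilon)/\Gamma$, where $\epsilon>0$ is small enough for the following conditions.

* In all cases, $(1+\epsilon)\Gamma<1$.
* If $\Gamma<\frac12$, then $G>2$.
* If $\Gamma>\frac12$, then $2\epsilon\le\delta$, $G(\Gamma+\delta)>1$ and $3+(2-G)(\Gamma-\delta)<2+2\Gamma$.

All these conditions hold strictly at $\epsilon=0$.

Machine $i$ is a speaker in the mean routine at level $d$ if at least one of the following rules applies.

1. **Fixed speakers.** All machines speak if $u\le1$. If $u>1$ outside the window, the first $\lfloor mu^{-G}\rfloor$ speak. In the window with $y\le1$, the first $\lceil L^2y^{-G'}\rceil$ speak.

2. **Fourier test** (compare [CJ]). For $u>1$, put $\omega_i^2=\min(i,1+\epsilon\log u)$. Machine $i$ speaks if
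$$W_i:=\frac m{d\,\omega_i^3}\sum_j\int_0^{\omega_i}\big(1-e^{t^2/2}\cos(tX'_{ij})\big)\,dt\ \ge\ \lambda_i:=\frac im+u^{\epsilon-1}.$$

3. **Rare-event test.** In the window, define $z$ by $m_1\bar\Phi(z)=L^2e^{-3l}$, so that $z^2\asymp L$. Let $f(t)=c_f(1-\sqrt2e^{-t^2/2})$, with $c_f>0$ chosen to give variance one under $N(0,1)$. A machine $i\le m_1$ speaks if
$$U_i:=d^{-1/2}\sum_jf(X'_{ij})\ge z.$$

In addition, machine 1 sends the fallback. On window levels with $y>1$, all $m$ machines also run the quantile routine, with parameter $l$ and $A=5$.

Let $n_d$ be the number of speakers. The centre uses the mean routine, or the fallback if $n_d=0$. There is one exception: on a window level with $y>1$ and $n_d<L^2/l^2$, it uses the quantile estimate.

Fix $\theta\in\Theta(M)$ for a shape with $\gamma\le\Gamma$. Write $x=d/D$ and $H_v=H_v(\theta_d)$.

### 6.2 The two tests

The Fourier statistic has mean
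$$\bar W_i=\frac m{d\,\omega_i^2}\sum_j\Big(1-\frac{\sin\omega_i\theta_j}{\omega_i\theta_j}\Big)\asymp\frac mdH_{\omega_i^{-2}}.$$
By Hoeffding's inequality, each tail of $W_i-\bar W_i$ at distance $t$ is at most $\exp(-t^2u^{2-\epsilon}/(2e))$. This has two consequences.

* If $\bar W_i\ge3\lambda_i$, the test passes with probability at least $\frac12$.
* If $\bar W_i\le\lambda_i/2$, it passes with probability at most $e^{-cu^\epsilon}$.

For the rare-event test, $Ef(t+\xi)=c_f(1-e^{-t^2/4})$. The variance of $f(t+\xi)$ is a bounded, smooth, even function of $t$. Thus $U_i$ has mean $\bar U\asymp H_1/\sqrt d$ and variance $1+O(H_1/d)$. Put
$$h=z\bar U\asymp H_1\sqrt{L/d}.$$

Let $\mu'$ be the expected number of machines that pass this test. If $\bar U\le L$, the Berry–Esseen theorem gives
$$\mu'=m_1\bar\Phi(z-\bar U)+O(m_1L/\sqrt d).$$
The error is $o(m^{-1/2})$, while the main term is at least $L^2e^{-3l}\ge m^{-1/2}$. If $\bar U>L$, Chebyshev's inequality gives $\mu'\ge m_1/2$. Also, $\bar\Phi(z-t)\ge e^{zt/2}\bar\Phi(z)$ for $0\le t\le z$, and $\bar\Phi(z-1/z)\lesssim\bar\Phi(z)$. Therefore
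$$\mu'\gtrsim\min(m_1,\,L^2e^{h/2-3l})\ \text{ always},\qquad\mu'\lesssim L^2e^{-3l}\ \text{ if }h\le1.\tag{12}$$

### 6.3 Cost

The fallback, the end markers and all the $\Xi$ terms cost $O(mN)$. By (3), (11) and Lemma 5, the quantile routines cost $\lesssim\mathsf A+mL^3N\lesssim\mathsf A+mD$. It remains to bound $\sum_d d\,En_d$.

*Rule 1.* Levels with $u\le1$ contribute $O(m^3)$. Each other level outside the window contributes at most $m^3u^{2-G}$, and there are no fixed speakers above the window. By the choice of $\epsilon$, these contributions sum to $O(\mathsf A)$. The window contributes $\lesssim\mathsf A\sum_{y\le1}y^{2-G'}\lesssim\mathsf A$.

*Rule 2.* Machines with $\bar W_i\le\lambda_i/2$ contribute at most $m^3\sum u^2e^{-cu^\epsilon}\lesssim m^3$. By (2), every other machine satisfies
$$i/m\lesssim x^{-1-\beta}(m/\omega_i^2)^\tau.$$
Considering the two possible values of $\omega_i^2$, the number of such machines is
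$$\lesssim m\min\{1,x^{-\frac{1+\beta}{1+\tau}}\}+m\min\{1,x^{-1-\beta}(m/\log eu)^\tau\}.$$
The first term contributes $O(mD)$, because $\beta>\tau$.

For the second term, put $d_*=D(1+m/\Lambda)^\kappa$. Levels up to $\max(m^2,d_*)$ contribute $O(m^3+md_*)$. At higher levels, $u^2\ge\max\{1,(e^\Lambda-e)\Lambda^{-\kappa}\}$, so $\log eu\gtrsim\Lambda$. These levels contribute
$$\lesssim\sum_{d>d_*}md\,(d_*/d)^{1+\beta}\lesssim md_*.$$

*Rule 3.* By (11) and (12), levels with $h\le1$ contribute $\lesssim\mathsf A\sum e^{-l}\lesssim\mathsf A$. If $h>1$, then (2) gives $x^{1+\beta}\lesssim m^\tau u\sqrt L$. Since $\tau\le\Gamma\beta$, this implies $x\lesssim m^{\Gamma+2\delta}$. These levels contribute $\lesssim m_1Dm^{\Gamma+2\delta}\lesssim mD$.

The total cost is $O(\mathsf A+md_*)=O(\mathsf Q)$.

### 6.4 Risk

*Reduction to the expected number of speakers.* Put $\bar x=\max(1,x)$, and for $1\le n\le m$ define
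$$v(n)=n^{-1}\log(em\bar x^2/n).$$
Condition on the speakers, and let $n=\max(1,n_d)$. Lemma 4 with $\ell=nv(n)$ bounds the risk of the mean routine or fallback by a constant times
$$H_{v(n)}+d/(m\bar x^2)+1/(nd).$$
The quantile estimate has risk $\lesssim H_{l^2/L}+e^{-5l}/m$. All terms other than the $H$ terms sum to $O(R)$, because $R\ge1/m$ and $n=m$ for $d\le m^2$. We omit them from now on.

In the window, $v(n)\lesssim L/n$ always, and $v(n)\gtrsim L/n$ for $n\le L^2$. So for $y>1$, the centre's rule has conditional risk $\lesssim\min(H_{v(n)},H_{l^2/L})$.

Put $\mu=\max(1,En_d)$. The machines decide independently, so $P(n<\mu/2)\le e^{-\mu/8}$. On the event $n\ge\mu/2$ we have $v(n)\le4v(\mu)$, and always $v(n)\le v(1)\le\mu^2v(\mu)$. Hence every level has risk $\lesssim H_{v(\mu)}$.

*Levels with $u\le1$.* Here $\mu=m$. By (2) and the bound $H_v\le dv$, the risks sum to $O(R)$.

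*Levels with $u>1$.* Put $g=m/\mu$. We claim that
$$H_{1/\mu}\lesssim Rx\,(g^{-1}+u^{\epsilon-1}).\tag{13}$$
This is trivial if $\mu\ge m/2$. Otherwise there is a first index $i$ with $\bar W_i<3\lambda_i$. Each earlier machine speaks with probability at least $\frac12$, so $i\le3\mu$. Since $\omega_i^2\le i$,
$$H_{1/\mu}\le3H_{\omega_i^{-2}}\lesssim(d/m)\lambda_i.$$
This proves (13).

With $\ell=\log(eg\bar x^2)$, inequalities (2) and (13) give
$$H_{v(\mu)}/R\lesssim\min\big\{x^{-\beta}(\ell g)^\tau,\ \ \ell x\,(g^{-1}+u^{\epsilon-1})\big\}.\tag{14}$$
Outside the window, rule 1 gives $g\le2u^G$. Inside it, $g\le m\le u^3$. There are four cases.

* If $x\le1$, the second bound in (14) is $O(x)$.
* If $x>1$ and $g\le x^{1+\epsilon}$, the first bound is $O(x^{-c})$, because $(1+\epsilon)\gamma<1$.
* If $1<x\le u^{1-2\epsilon}$ and $g>x^{1+\epsilon}$, then $\ell\lesssim\log eg\lesssim\log eu$. The second bound is $O(x^{-\epsilon/2}+u^{-\epsilon/2})$.
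* If $x>u^{1-2\epsilon}$ outside the window, the first bound is $O(x^{-c})$, because $\gamma G<1-2\epsilon$.

Each bound has a bounded sum over the corresponding levels.

*The remaining levels.* These lie in the window and satisfy $x>u^{1-2\epsilon}$. Therefore $\chi:=x/T^\Gamma\ge m^{-2\delta}$. Their risk is $\lesssim H_{V/L}$, where
$$V=\min(V_0,L^2/\mu),\qquad V_0=\begin{cases}y^{G'},&y\le1,\\ l^2,&y>1.\end{cases}$$
We have $TV\ge1$, $\gamma\le\Gamma$ and $H_1\asymp Rh\chi/y$. Hence
$$H_{V/L}/R\le(V^\Gamma/\chi)^\beta,\qquad H_{V/L}/R\le l^2H_1/R\lesssim l^2h\chi/y.\tag{15}$$
A weighted geometric mean of these bounds eliminates $\chi$:
$$H_{V/L}/R\lesssim(l^2hV^\Gamma/y)^{\beta/(1+\beta)}.\tag{16}$$

If $h\le24l$, use $V\le V_0$ and $G'\Gamma>1$. Then (16) is $O(e^{-cl})$.

If $h>24l$, then (12) gives either $V\lesssim e^{-3h/8}$ or $V\lesssim L^2/m_1$. In the first case (16) is again $O(e^{-cl})$, since $\Gamma>\frac12$ and $1/y\le e^l$. In the second case the first bound in (15) is $O((L^2m^{-2\delta})^\beta)$.

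These bounds have a bounded sum over the $O(L)$ window levels. The total risk is therefore $O(R)$. ∎
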